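\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lp}{\mathscr{L}_p}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Rubin's $p$-adic $L$-function, definite Shimura sets and\\ $p$-adic Artin formalism}
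\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a self-dual Hecke character of infinity type $(1,0)$ over an imaginary quadratic field $K$, and $p\nmid 6h_K$ an inert prime at which $\lambda$ is unramified. We prove that the signed anticyclotomic Rankin--Selberg $p$-adic $L$-function of the associated CM form is the product of Rubin's $p$-adic $L$-function and its involute, up to a ratio of periods and a unit. This factorisation was predicted by Burungale, He, Kobayashi and Ota. We further show that Rubin's $p$-adic $L$-function is itself, up to a constant and a unit, the square of a theta element on a definite Shimura set. Both results come from an exact formula for Rubin's local periods, which we prove globally. One consequence is a criterion for a CM elliptic curve to have analytic rank one, in terms of finite sums over a Shimura set.
\end{abstract}
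\maketitle
\tableofcontents

\section{Introduction}

A decomposition of a Galois representation factors its complex $L$-function for formal reasons. The $p$-adic analogue can be a real theorem, because the $p$-adic $L$-functions involved may have unrelated constructions. Examples are due to Gross \cite{Gro} and Dasgupta \cite{Da}.

This paper treats such a problem for CM forms at primes inert in the CM field. Two $p$-adic $L$-functions are available there. Rubin \cite{Ru} defined one by writing an elliptic unit in terms of a generator of a module of local units. Burungale, He, Kobayashi and Ota \cite{BHKO} defined the other by toric periods on a definite quaternion algebra, and used it to find the $\mu$-invariant of the first. They predicted that the second factors in terms of the first, checked this on Iwasawa invariants, and left the factorisation open. The obstacle is that Rubin's interpolation formula contains a local period of which only the valuation was known.

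We determine the product of this period with its dual (Theorem~\ref{thmC}). This proves the factorisation (Theorem~\ref{thmA}), and identifies Rubin's function on its own with the square of an automorphic measure (Theorem~\ref{thmB}).

\subsection{Main results}

\subsubsection{Setting}
Let $K$ be an imaginary quadratic field, with quadratic character $\eta$ and class number $h_K$. Fix a prime $p\nmid 6h_K$ inert in $K$. Let $\CS$ be the set of Hecke characters $\lambda$ over $K$ of infinity type $(1,0)$ which are unramified at $p$ and self-dual, meaning that $\lambda|\cdot|^{1/2}$ restricts to $\eta$. The centre of $L(s,\lambda)$ is $s=1$, and $\epsilon(\lambda)=\pm1$ is the root number. Let $\Omega_K$ be the $p$-optimal CM period of \cite[\S1.1]{BHKO}.

Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, with topological generator $\gamma$. Put $\Lambda=O[\![\Gamma]\!]$, where $O$ is the integer ring of a sufficiently large finite extension of $K_p$. Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$. For $\ve=\pm1$, let $\Xi^\ve$ be the set of characters of $\Gamma$ of order $p^t>1$ with $(-1)^{t+1}=\ve$. Then
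\begin{equation}\label{sign}
\epsilon(\lambda\chi)=\ve\cdot\epsilon(\lambda)\qquad(\lambda\in\CS,\ \chi\in\Xi^\ve).
\end{equation}
With $\Phi_n$ the $n$-th cyclotomic polynomial, define $w_t\in\Z[\gamma]$ by
\[
w_0=\gamma-1,\qquad w_1=1,\qquad w_{t+1}=\Phi_{p^t}(\gamma)\,w_{t-1}\quad(t\geq1).
\]
For $\chi$ of order $p^t>1$, put $w(\chi)=\chi(w_t)\neq0$.

Rubin's theory, recalled in \S\ref{ss:rubin}, provides free rank one submodules $\CH_\ve$ of a local Iwasawa cohomology group, and dual exponential maps $\delta_\chi$. Let $\lambda\in\CS$, put $\ve=\epsilon(\lambda)$, and choose a generator $v_\ve$ of $\CH_\ve$. Rubin's $p$-adic $L$-function $\Lp(\lambda)\in\Lambda[1/p]$ satisfies
\begin{equation}\label{rubin}
\chi(\Lp(\lambda))=\frac{1}{\delta_\chi(v_\ve)}\cdot\frac{L(1,\lambda\chi)}{\Omega_K}\qquad(\chi\in\Xi^\ve).
\end{equation}

Let $\pi_\lambda$ be the automorphic representation attached to $\lambda$, and $\Omega_\lambda$ its quaternionic period \cite[\S1.2]{BHKO}. The signed Rankin--Selberg $p$-adic $L$-function $\Lp(\pi_\lambda)\in\Lambda$ of \cite[Thm.~4.9 and Def.~4.12]{BHKO} satisfies
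\begin{equation}\label{RS}
\chi(\Lp(\pi_\lambda))=C\,\chi(\sigma_0)\,\frac{p^{t+1}}{w(\chi)^2}\cdot\frac{L(1,\lambda\chi)L(1,\lambda\chi^{-1})}{\Omega_\lambda}
\end{equation}
for $\chi\in\Xi^\ve$ of order $p^t$. Here $C\in O^\times$ and $\sigma_0\in\Gamma$ do not depend on $\chi$.

\subsubsection{Artin formalism}

\begin{thm}\label{thmA}
Let $\lambda\in\CS$, of either root number. There exists $u\in\Lambda^\times$ such that
\[
\Lp(\pi_\lambda)\cdot\frac{\Omega_\lambda}{\Omega_K^2}=u\cdot\Lp(\lambda)\,\Lp(\lambda)^\iota .
\]
If $v_\ve$ is the generator given by Theorem~\ref{thmC}, then $u\in O^\times\cdot\Gamma$.
\end{thm}

The two factors can be separated. Let $q$ be an odd prime split in $K$, and $\Xi_q$ the group of finite order characters of the anticyclotomic $\Z_q$-extension. In \S\ref{ss:theta} we attach to $\lambda\in\CS$ and $\psi\in\Xi_q$ a signed theta element $\Theta(\lambda,\psi)\in\Lambda$. It is built from the values of a CM form on a definite Shimura set. Write $f\sim g$ if $f/g$ is a non-zero constant times a unit of $\Lambda$.

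\begin{thm}\label{thmB}
Let $\lambda\in\CS$, and let $q$ be an odd split prime coprime to the conductor of $\lambda$. For all but finitely many $\psi\in\Xi_q$ the following hold.
\begin{itemize}
\item[(a)] $\Lp(\lambda\psi)\sim1$.
\item[(b)] $\Lp(\lambda)\sim\Theta(\lambda\psi^{-1},\psi)^2$.
\end{itemize}
In particular, the Weierstrass polynomial of $\Lp(\lambda)$ is a square.
\end{thm}

\subsubsection{Local periods}
The following statement involves only the unramified quadratic extension $K_p$ of $\Q_p$.

\begin{thm}\label{thmC}
Let $\ve=\pm1$. There exist a generator $v_\ve$ of $\CH_\ve$ and a constant $\kappa\in O_{K_p}^\times$ such that
\[
\delta_\chi(v_\ve)\,\delta_{\chi^{-1}}(v_\ve)=\kappa\cdot\frac{w(\chi)\,w(\chi^{-1})}{p^{t+1}}
\]
for every $\chi\in\Xi^\ve$, where $p^t$ is the order of $\chi$.
\end{thm}

\subsubsection{Applications to CM Iwasawa theory}

\begin{cor}\label{corA}
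Suppose that the base change of $\lambda\in\CS$ to the Hilbert class field is attached to a $\Q$-curve. Let $\mathscr X_\ve(\lambda)$ be the signed anticyclotomic Selmer group of \cite{BKO}. Then its characteristic ideal is a square, and
\[
(\Lp(\pi_\lambda))=\mathrm{char}(\mathscr X_\ve(\lambda))\cdot\mathrm{char}(\mathscr X_\ve(\lambda))^\iota
\]
as ideals of $\Lambda$.
\end{cor}

Next, let $E/\Q$ be an elliptic curve with CM by $O_K$, good reduction at $p$ and root number $-1$. Let $\lambda$ be its Hecke character and $\vp=\vp_{\lambda,1}$ the test vector of Definition~\ref{def:tv}. The Picard group $G_{p^{2k+1}}$ of the order of conductor $p^{2k+1}$ indexes special points $ag_{2k+1}$, see \S\ref{ss:sp}. Write the image of $a$ in $\Gamma/\Gamma^{p^{2k}}$ as $\gamma^{j(a)}$.

\begin{cor}\label{corB}
We have $\mathrm{ord}_{s=1}L(E,s)=1$ if and only if, for some $k\geq1$,
\[
\sum_{a\in G_{p^{2k+1}}}j(a)\,\vp(ag_{2k+1})\not\equiv0\pmod{p^{2k}}.
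\]
\end{cor}

\subsubsection{Relation to prior work}
Theorem~\ref{thmA} is the factorisation asked for in \cite[\S\S1.2, 1.4 and 4.4]{BHKO}. There the two sides are shown to have the same $\mu$- and $\lambda$-invariants \cite[Prop.~4.18]{BHKO}, which compares the number of zeros but not their location. The valuation of $\delta_\chi(v_\ve)$ was found by Burungale, Kobayashi and Ota \cite{BKOd}, following their proof of Rubin's conjecture \cite{BKO}. Theorem~\ref{thmC} refines their result and uses it. At split primes, square roots of central Hecke $L$-values were interpolated by Sofer \cite{So} and Finis \cite{Fi}.

\subsection{Strategy}
Divide the two sides of Theorem~\ref{thmA}. The $L$-values cancel, and up to trivial factors what remains is an element $U$ of the fraction field of $\Lambda$ which depends only on local data and on $\ve$. The same $U$ appears after twisting by any $\psi\in\Xi_q$. Its Iwasawa invariants vanish by \cite{BKOd}, but this still allows zeros and poles in equal number. A single twist with $\Theta(\lambda,\psi)\sim1$ excludes zeros, and hence poles. Auxiliary characters with unit $L$-values were used in a similar way, to prove a local statement, in \cite{Ru,BKO}.

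For $\ve=+1$ such twists are supplied by the mod $p$ non-vanishing of $L(1,\lambda\psi)$, as in \cite{BHKO}. For $\ve=-1$ all these $L$-values vanish, and the constant term of $\Theta(\lambda,\psi)$ is a derivative outside the range of interpolation. We observe that modulo $p$ this derivative is the toric period of one fixed function $f$ on a Shimura set of $p$-power level. Breuil's theorem on supersingular representations of $\GL_2(\Q_p)$ \cite{Br} shows that $f\neq0$. Its periods are then non-zero for almost all $\psi$, by the method of Vatsal \cite{Va} as adapted to CM forms in \cite[\S5]{BHKO}.

\subsection{Organisation}
Section~\ref{s:set} fixes the Shimura sets and test vectors, and section~\ref{s:W} gives the form of Waldspurger's formula that we need. Section~\ref{s:pL} treats the two kinds of $p$-adic $L$-functions. Section~\ref{s:nv} proves the mod $p$ non-vanishing of theta elements, and section~\ref{s:main} deduces the main results.

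\subsection{Vistas}
This paper answers one question from \cite{BHKO}, and its scope is narrower than the main theorems there. It does not reach the deeper problems nearby, such as the vanishing of the cyclotomic $\mu$-invariant for abelian extensions of $K$. Ramified primes and higher infinity types are not treated. A local proof of Theorem~\ref{thmC} would be of interest.

\subsection{Notation}
Fix an isomorphism $\C\simeq\C_p$, and let $v_p$ be the valuation with $v_p(p)=1$. Let $\varpi$ be a uniformiser of $O$, and put $T=\gamma-1$ and $\Gamma_t=\Gamma/\Gamma^{p^t}$. A hat denotes the tensor product with $\wh\Z$. The image of $a\in\wh K^\times$ in $\Gamma$ or $\Gamma_t$ is written $[a]$. For $c\geq1$, let $O_c\subset K$ be the order of conductor $c$ and
\[
G_c=K^\times\wh\Q^\times\bs\wh K^\times/\wh O_c^\times .
\]
Since $p\nmid h_K$, the map $K_p^\times\to\Gamma$ is onto, and a character of $\Gamma$ of order $p^t>1$ has conductor $p^{t+1}$.

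\section{Definite Shimura sets}\label{s:set}

\subsection{Set-up}
Let $B$ be the quaternion algebra over $\Q$ ramified exactly at the places $v$ with $\eta_v(-1)=-1$. It is definite, and split at $p$ and at all split primes. Fix $K\subset B$, and let $\N$ be the reduced norm.

For $\lambda\in\CS$, let $\pi_\lambda$ be the Jacquet--Langlands transfer to $B^\times$ of the theta series of $\lambda$. It is realised in functions on $B^\times\wh\Q^\times\bs\wh B^\times$, and we write $\rho$ for right translation. If $v$ is a non-split prime, then $\pi_{\lambda,v}$ contains a unique line fixed by $K_v^\times$. This follows from the Tunnell--Saito theorem and the choice of $B$ (cf.~\cite[Lem.~3.2]{BHKO}). If $v$ is inert and prime to the conductor, the Hecke eigenvalue at $v$ is $0$.

Fix an odd split prime $q$. At a non-split prime $v$ the group $K_v^\times/\Q_v^\times O_{K_v}^\times$ has order at most two. Hence every $\psi\in\Xi_q$ is trivial at every non-split prime, and every character of $\Gamma$ is trivial at every non-split prime other than $p$. We have $\lambda\psi\in\CS$ and $\epsilon(\lambda\psi)=\epsilon(\lambda)$.

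\subsection{Test vectors}
At a split prime $v=w\ov w$, identify $B_v$ with $M_2(\Q_v)$ so that $K_v$ is diagonal and $y\in K_w^\times$ corresponds to $\diag(y,1)$. Kirillov models are taken with respect to an unramified additive character.

\begin{defn}\label{def:tv}
For $\lambda\in\CS$ and $\psi\in\Xi_q$, let $\vp_{\lambda,\psi}=\otimes_v\vp_v\in\pi_\lambda$ be a non-zero vector of the following kind.
\begin{itemize}
\item[(a)] If $v$ is non-split, then $\vp_v$ is fixed by $K_v^\times$.
\item[(b)] If $v=w\ov w$ is split, then $\vp_v(y)=\psi_w(y)^{-1}W_v(y)$ in the Kirillov model, where $W_v$ is the newvector of $\pi_{\lambda,v}\otimes\psi_w$.
\end{itemize}
\end{defn}

These conditions determine a line, which is defined over $\ov\Q$. A vector in it takes finitely many values. We scale $\vp_{\lambda,\psi}$ to be $O$-valued and non-zero modulo $\varpi$. It transforms under $\wh O_K^\times$ by $\psi^{-1}$.

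\subsection{Special points}\label{ss:sp}
The group $K_p^\times$ fixes a unique vertex $x_0$ of the Bruhat--Tits tree of $B_p^\times$, and $K_p^\times/\Q_p^\times$ acts simply transitively on the ends. Choose a ray $x_0,x_1,x_2,\dots$, and $g_s\in B_p^\times$ with $g_sx_0=x_s$. For $s\geq1$ the group
\[
\Delta_s=K_p^\times/\Q_p^\times(O_{p^s}\otimes\Z_p)^\times
\]
has order $(p+1)p^{s-1}$, and acts simply transitively on the vertices at distance $s$ from $x_0$. The map $\Delta_{t+1}\to\Gamma_t$ is onto, with kernel of order $p+1$.

The vector $\vp_p$ is fixed by the stabiliser of $x_0$. So for $\vp=\vp_{\lambda,\psi}$ and $g\in\wh B^\times$, the function $h\mapsto\vp(gh)$ on $B_p^\times$ is a function on vertices. Since $T_p\vp=0$, its sum over the neighbours of any vertex is zero.

\section{Explicit Waldspurger formula}\label{s:W}

Fix $\lambda\in\CS$ and $\psi\in\Xi_q$ of conductor $q^m$, and put $\vp=\vp_{\lambda,\psi}$. For $t\geq0$, put
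\[
\vartheta_t=\sum_{a\in G_{p^{t+1}q^m}}\psi(a)\,\vp(ag_{t+1})\,[a]\in O[\Gamma_t].
\]
We only need to know how the period $\chi(\vartheta_t)$ depends on $\chi$.

\begin{prop}\label{W}
There exist $c\in\C^\times$ and $\sigma\in\Gamma$ such that, for every character $\chi$ of $\Gamma$ of order $p^t>1$,
\[
\chi(\vartheta_t)^2=c\,\chi(\sigma)\,p^{t+1}\,L(1,\lambda\psi\chi)\,L(1,\lambda\psi^{-1}\chi^{-1}).
\]
\end{prop}

\begin{proof}
Call a function of $\chi$ \emph{elementary} if it has the form $c\,\chi(\sigma)$ with $c\neq0$. Put $\xi=\psi\chi$, $s=t+1$ and $\vp'=\rho(g_s)\vp$. Let $P_\xi$ be the integral against $\xi$ over $K^\times\wh\Q^\times\bs\wh K^\times$, for the probability measure. Then
\begin{equation}\label{sumint}
\chi(\vartheta_t)=\#G_{p^sq^m}\cdot P_\xi(\vp'),
\end{equation}
and $\#G_{p^sq^m}$ is a constant times $p^s$.

Choose $J\in B^\times$ with $JaJ^{-1}=\ov a$ for $a\in K$. Left invariance under $J$ gives $P_\xi(\vp')=P_{\xi^{-1}}(\rho(J)\vp')$. So Waldspurger's formula \cite[Prop.~7]{Wa} reads
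\[
P_\xi(\vp')^2=c_0\,L(\tfrac12,\pi_{\lambda,K}\otimes\xi)\prod_{v<\infty}\alpha_v,\qquad
\alpha_v=\frac{c_v}{L(\frac12,\pi_{\lambda,K_v}\otimes\xi_v)}\int_{K_v^\times/\Q_v^\times}\langle a\vp'_v,J\vp'_v\rangle\,\xi_v(a)\,da .
\]
Here $\langle\,,\rangle$ is an invariant bilinear pairing, the constants $c_0,c_v$ are non-zero and independent of $\xi$, and $\alpha_v=1$ outside a finite set independent of $\chi$. The global $L$-value is $L(1,\lambda\xi)L(1,\lambda\xi^{-1})$.

\emph{Non-split $v\neq p$.} Here $\xi_v=1$, and both $\vp_v$ and $J\vp_v$ span the $K_v^\times$-fixed line. So $\alpha_v$ is a non-zero constant.

\emph{Split $v=w\ov w$.} Up to a constant, the integral is the product of the zeta integrals $Z(\vp_v,\xi_w)$ and $Z(J\vp_v,\xi_w^{-1})$ at the centre. As $\chi_w$ is unramified, the first is a constant times $L(\frac12,\pi_{\lambda,v}\otimes\xi_w)$. Since $J$ is antidiagonal, the local functional equation shows that the second is an elementary function times
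\[
\epsilon(\tfrac12,\pi_{\lambda,v}\otimes\xi_w)\,L(\tfrac12,\pi_{\lambda,v}\otimes\xi_w^{-1}).
\]
This epsilon factor is $\epsilon(\frac12,\pi_{\lambda,v}\otimes\psi_w)$ times a fixed power of $\chi_w(v)$. So $\alpha_v$ is elementary.

\emph{The prime $p$.} The local $L$-factor is $1$, because $\chi$ is ramified at $p$. Write $J=a_0J_0$ in $B_p^\times$, where $a_0\in K_p^\times$ and $J_0$ fixes the end of our ray. As $J_0$ normalises $K_p^\times$, it fixes $x_0$, hence every $x_s$, hence $\vp'_p$. So $\alpha_p$ is an elementary function times
\[
\frac1{\#\Delta_s}\sum_{u\in\Delta_s}\beta\big(d(ux_s,x_s)\big)\chi(u),
\]
where $d$ is the distance and $\beta$ the spherical function. We have $\beta(0)=1$, and $T_p\vp=0$ gives $\beta(2)=-1/p$. For $u\neq1$ we have $d(ux_s,x_s)=d(ux_{s-1},x_{s-1})+2$. Thus $\beta(d(ux_s,x_s))$ is a function on $\Delta_{s-1}$ plus $(1+1/p)$ times the characteristic function of $u=1$. Since $\chi$ has conductor $p^s$, the sum equals $1+1/p$.

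Hence $\prod_v\alpha_v$ is $p^{-s}$ times an elementary function. Now use \eqref{sumint}.
\end{proof}

The next fact is \cite[Prop.~5.12]{BHKO}. We include a proof in our normalisation.

\begin{lem}\label{supp}
The function $\vp_{\lambda,1}$ is supported on $\{g\in\wh B^\times\mid\eta(\N g)=\epsilon(\lambda)\}$.
\end{lem}

\begin{proof}
Since $\pi_\lambda\otimes\eta\simeq\pi_\lambda$, multiplicity one puts $(\eta\circ\N)\vp_{\lambda,1}$ in $\pi_\lambda$. The character $\eta\circ\N$ is trivial on $\wh K^\times$, and on $B_v^\times$ for split $v$. So this vector satisfies Definition~\ref{def:tv}, and equals $\ve'\vp_{\lambda,1}$ for a sign $\ve'$. As $\eta(\N g_{t+1})=(-1)^{t+1}$, the element $\vartheta_t$ for $\psi=1$ vanishes unless $(-1)^{t+1}=\ve'$. But $L(1,\lambda\chi)\neq0$ for all but finitely many $\chi\in\Xi^{\epsilon(\lambda)}$, by \cite{Ro} or \cite[Thm.~1.3]{BHKO}. Proposition~\ref{W} then gives $\ve'=\epsilon(\lambda)$.
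\end{proof}

\section{$p$-adic $L$-functions}\label{s:pL}

\subsection{Theta elements}\label{ss:theta}
We follow the plus/minus construction of Pollack \cite{Po} and Darmon--Iovita \cite{DI}, with the extra factor $\gamma-1$ found in \cite[\S4.3]{BHKO}. The one change is that we perform it at every point of $\wh B^\times$, before summing over a class group. For $\vp=\vp_{\lambda,\psi}$, $g\in\wh B^\times$ and $t\geq0$, put
\[
\theta_t(g)=\sum_{u\in\Delta_{t+1}}\vp(gug_{t+1})\,[u]\in O[\Gamma_t]=\Lambda/(\gamma^{p^t}-1).
\]

\begin{lem}\label{pm}
For $\ve=\pm1$ there is a unique $\Theta^\ve_\vp(g)\in\Lambda$ such that
\[
\theta_t(g)\equiv(-1)^{\lfloor t/2\rfloor}\,w_t\,\Theta^\ve_\vp(g)\pmod{\gamma^{p^t}-1}
\]
whenever $(-1)^{t+1}=\ve$. Moreover, $\Theta^\ve_\vp(gu)=[u]^{-1}\Theta^\ve_\vp(g)$ for $u\in K_p^\times$.
\end{lem}

\begin{proof}
Summing over the neighbours of $x_0$ gives $\theta_0=0$. Let $t\geq1$. The kernel of $\Delta_{t+1}\to\Delta_t$ maps isomorphically onto that of $\Gamma_t\to\Gamma_{t-1}$. So summing over the neighbours of the vertices $ux_{t+1}$ gives
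\[
\theta_{t+1}\equiv-\Phi_{p^t}(\gamma)\,\theta_{t-1}\pmod{\gamma^{p^t}-1}.
\]
Since $w_{t+1}$ divides $\gamma^{p^t}-1$, induction shows that $\theta_t=(-1)^{\lfloor t/2\rfloor}w_t\theta_t^\flat$ for some $\theta_t^\flat\in\Lambda$. This element is unique modulo $w_t^*=(\gamma^{p^t}-1)/w_t$. The congruence becomes $\theta^\flat_{t+1}\equiv\theta^\flat_{t-1}\pmod{w^*_{t-1}}$. As $w^*_{t+1}=\Phi_{p^{t+1}}(\gamma)w^*_{t-1}$, the ideals $(w_t^*)$ decrease to zero along each parity. So the $\theta_t^\flat$ converge along each parity, and the limit is the required element. The last assertion follows from the same one for $\theta_t$.
\end{proof}

\begin{defn}
Let $\ve=\epsilon(\lambda)$, let $q^m$ be the conductor of $\psi$, and put $\vp=\vp_{\lambda,\psi}$. Define
\[
\Theta(\lambda,\psi)=\frac{1}{[O_{q^m}^\times:\Z^\times]}\sum_{a\in G_{q^m}}\psi(a)\,[a]\,\Theta^\ve_\vp(a)\in\Lambda .
\]
\end{defn}

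Each summand is independent of the representative $a$, and the index is prime to $p$. By construction,
\begin{equation}\label{cong}
\vartheta_t\equiv(-1)^{\lfloor t/2\rfloor}\,w_t\,\Theta(\lambda,\psi)\pmod{\gamma^{p^t}-1}\qquad\text{if }(-1)^{t+1}=\ve .
\end{equation}

\begin{lem}\label{wsym}
For $\ve=\pm1$ there is $d\in\Z_p$ with $w(\chi^{-1})=\ve\,\chi(\gamma)^{-d}\,w(\chi)$ for all $\chi\in\Xi^\ve$.
\end{lem}

\begin{proof}
With $d_t=\deg w_t$ we have $w_t^\iota=(-1)^{t+1}\gamma^{-d_t}w_t$. Also $d_{t+2}-d_t=p^t(p-1)$. So the $d_t$ with $(-1)^{t+1}=\ve$ converge to some $d$, and $d\equiv d_t\pmod{p^t}$.
\end{proof}

\subsection{Rubin's $p$-adic $L$-function}\label{ss:rubin}
Let $\Psi_t$ be the $t$-th layer of the anticyclotomic $\Z_p$-extension of $K_p$. Let $\mathcal T$ be the Tate module of the Lubin--Tate group over $O_{K_p}$ with parameter $-p$, and put
\[
\CH=\varprojlim_t H^1(\Psi_t,\mathcal T^{\otimes-1}(1)).
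\]
Fix a basis of the invariant differentials of the formal group. For $v=(v_t)\in\CH$ it identifies $\exp^*(v_t)$ with an element $y_t\in\Psi_t$. For $\chi$ of order $p^t$, put
\[
\delta_\chi(v)=\sum_{\sigma\in\Gamma_t}\chi(\sigma)^{-1}\sigma(y_t).
\]
Thus $\delta_\chi(hv)=\chi(h)\delta_\chi(v)$ for $h\in O_{K_p}[\![\Gamma]\!]$, and
\begin{equation}\label{trace}
\delta_\chi(v)\,\delta_{\chi^{-1}}(v)=\sum_{\sigma\in\Gamma_t}\chi(\sigma)\,\mathrm{Tr}_{\Psi_t/K_p}\big(y_t\,\sigma(y_t)\big).
\end{equation}
Let $\CH_\ve$ be the common kernel of the $\delta_\chi$ with $\chi\in\Xi^{-\ve}$. We use the following known results.

\begin{thm}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] $\CH_\ve$ is free of rank one over $O_{K_p}[\![\Gamma]\!]$.
\item[(b)] If $v_\ve$ generates $\CH_\ve$ and $\chi\in\Xi^\ve$ has order $p^t$, then
\[
v_p(\delta_\chi(v_\ve))=v_p(w(\chi))-\frac{t+1}2 .
\]
\item[(c)] For $\lambda\in\CS$ there is $z_\lambda\in\CH\otimes O[1/p]$ such that $\delta_\chi(z_\lambda)=L(1,\lambda\chi)/\Omega_K$ for all non-trivial finite order characters $\chi$ of $\Gamma$.
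\end{itemize}
\end{thm}

Part (a) is due to Rubin \cite[Prop.~8.1]{Ru}, see also \cite{BKO}. Part (b) is the main theorem of \cite{BKOd}, restated in \cite[Thm.~4.15]{BHKO}. Part (c) is the explicit reciprocity law for elliptic units \cite[\S10]{Ru}, \cite[Prop.~15.9]{Ka}. It takes this form because $\lambda((p))=-p$ for every $\lambda\in\CS$, so that all these characters give the same local Galois representation, and because $L(1,\ov{\lambda\chi})=L(1,\lambda\chi)$ by self-duality.

By \eqref{sign}, the class $z_\lambda$ lies in $\CH_\ve\otimes O[1/p]$ for $\ve=\epsilon(\lambda)$. Rubin's function is defined by $z_\lambda=\Lp(\lambda)v_\ve$, which gives \eqref{rubin}.

\section{Non-vanishing of theta elements modulo $p$}\label{s:nv}

This section proves the following.

\begin{thm}\label{unit}
Let $\lambda\in\CS$, and suppose that $q$ is coprime to the conductor of $\lambda$. Then $\Theta(\lambda,\psi)\sim1$ for all but finitely many $\psi\in\Xi_q$.
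\end{thm}

Throughout, $\ve=\epsilon(\lambda)$ and $\vp=\vp_{\lambda,1}$. For $x\in\Q_q$, put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in B_q^\times$.

\subsection{Key tools}
The first is the case of trivial weight in \cite[Thm.~1.1]{Br}.

\begin{thm}[Breuil]\label{breuil}
Let $\mathcal I$ be the $\ov\F_p$-vector space with basis the vertices of the tree of $\GL_2(\Q_p)$, and $T_p$ the adjacency operator. Then $\mathcal I/T_p\mathcal I$ is an irreducible representation of $\GL_2(\Q_p)$.
\end{thm}

Let $H$ be the torsion subgroup of $\varprojlim_mG_{q^m}$. Let $H^{\rm alg}\subset H$ be the $2$-group generated by the primes ramified in $K$. Choose a set $D\subset\wh K^\times$ of representatives of $H/H^{\rm alg}$, with $1\in D$. The second tool rests on Ratner's theorem. It is \cite[Cor.~2.10]{CV}, in the form \cite[Thm.~5.1]{BHKO}, applied to the $B_q^\times$-orbit of $b$.

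\begin{thm}[Cornut--Vatsal]\label{CV}
Let $\mathcal U\subset\wh B^\times$ be an open compact subgroup, and $b\in\wh K^\times$. The following holds for all large $m$. Given $y_\tau\in\wh B^\times$ with $\N(y_\tau)=\N(\tau b)$ for each $\tau\in D$, there is $a\in\wh K^\times$ such that
\[
a\tau\,n(q^{-m})\in B^\times y_\tau\,\mathcal U\qquad\text{for all }\tau\in D .
\]
\end{thm}

\subsection{The constant term as a modular form}
Let $\F$ be the residue field of $O$, enlarged to contain $\mu_q$. Define
\[
f:B^\times\wh\Q^\times\bs\wh B^\times\to\F,\qquad f(g)=\Theta^\ve_\vp(g)\bmod(\varpi,T).
\]
By Lemma~\ref{pm}, $f$ is right invariant under $K_p^\times$.

\begin{lem}\label{fnz}
The function $f$ is a linear combination of $B_p^\times$-translates of $\vp\bmod\varpi$. It is non-zero, and supported on $\{g\mid\eta(\N g)=1\}$.
\end{lem}

\begin{proof}
Suppose that $\ve=+1$. By Lemma~\ref{pm} with $t=1$, the value $f(g)$ is the reduction of
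\[
\sum_{u\in\Delta_2}\vp(gug_2)=-(p+1)\vp(g).
\]
The claims follow from Lemma~\ref{supp}.

Suppose that $\ve=-1$, and take $t=2$. Since $w_2=\gamma^p-1$, we have $\theta_2(g)\equiv-T^p\Theta^\ve_\vp(g)$ modulo $(\varpi,T^{p^2})$. For $u\in\Delta_3$, write $[u]=\gamma^{j(u)}$ in $\Gamma_2$ with $0\leq j(u)<p^2$. Comparing coefficients of $T^p$ gives
\[
f(g)=-\sum_{u\in\Delta_3}\binom{j(u)}{p}\vp(gug_3)\bmod\varpi .
\]
As $\eta(\N g_3)=-1$, Lemma~\ref{supp} gives the assertion on the support.

Sending the vertex $hx_0$ to $\rho(h)\vp\bmod\varpi$ defines a non-zero equivariant map on $\mathcal I/T_p\mathcal I$. By Theorem~\ref{breuil} it is injective. So it remains to see that
\[
e=\sum_{u\in\Delta_3}\binom{j(u)}p\cdot ux_3
\]
does not lie in $T_p\mathcal I$. Suppose that $e=T_pe'$. Considering an outermost vertex in the support of $e'$ shows that $e'$ is supported within distance $2$ of $x_0$. Then $e$ has the same coefficient at the $p$ vertices at distance $3$ adjacent to $x_2$. These are the $ux_3$ with $u\in\ker(\Delta_3\to\Delta_2)$, for which $j(u)$ runs through $ip$ with $0\leq i<p$. But $\binom{ip}p\equiv i\pmod p$, a contradiction.
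\end{proof}

In particular, away from $p$ the function $f$ has the same invariance properties and Hecke eigenvalues as $\vp$. Let $q^r$ be the number of $q$-power roots of unity in $\F$. For $\zeta\in\F$ of order $q^r$, put
\[
f_\zeta=\sum_{y\in\Z/q^r\Z}\zeta^y\,\rho\big(n(y/q^r)\big)f .
\]

\begin{lem}\label{noneis}
There exist $b\in\wh K^\times$ and $y,y'\in\wh B^\times$ with $\N(y)=\N(y')=\N(b)$ and $f_\zeta(y)\neq f_\zeta(y')$.
\end{lem}

\begin{proof}
Since $K$ is unramified at $p$, we may choose an inert prime $v\not\equiv-1\pmod p$, prime to the level of $f$. Then $T_vf=T_vf_\zeta=0$. If a function $h$ factors through $\N$, then $T_vh$ is $v+1$ times a translate of $h$. Hence neither $f$ nor $f_\zeta$ can factor through $\N$ without being zero.

Suppose that $f_\zeta=0$. Translating by $\diag(\Z_q^\times,1)$ gives $f_{\zeta'}=0$ for all $\zeta'$ of order $q^r$. Summing over $\zeta'$ gives
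\[
qf=\sum_{y\in\Z/q\Z}\rho\big(n(y/q)\big)f .
\]
So $f$ is fixed by $n(1/q)$ as well as by $\GL_2(\Z_q)$, and hence by $\SL_2(\Q_q)$. By strong approximation $f$ factors through $\N$, which contradicts Lemma~\ref{fnz}.

Thus $f_\zeta\neq0$, and there are $y,y'$ of equal norm with $f_\zeta(y)\neq f_\zeta(y')$. By Lemma~\ref{fnz} this norm lies in the kernel of $\eta$ on $\wh\Q^\times$, which is $\Q_{>0}\,\N(\wh K^\times)$. Since $\N(B^\times)=\Q_{>0}$, we may multiply $y$ and $y'$ on the left by an element of $B^\times$ so that it lies in $\N(\wh K^\times)$.
\end{proof}

\subsection{Proof of Theorem~\ref{unit}}
Let $\psi$ have conductor $q^m>1$, and write $q=w\ov w$. The newvector of $\pi_{\lambda,q}\otimes\psi_w$ is the characteristic function of $\Z_q^\times$. In the Kirillov model,
\[
\sum_{y\in(\Z/q^m\Z)^\times}\psi_w(y)\,\diag(y,1)\,n(q^{-m})\,\vp_q
\]
is a non-zero Gauss sum times $\psi_w^{-1}1_{\Z_q^\times}$. It is therefore proportional to the component of $\vp_{\lambda,\psi}$ at $q$. At the other primes $\vp_{\lambda,\psi}$ and $\vp$ have the same components. Hence $\Theta(\lambda,\psi)$ is a non-zero constant multiple of
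\[
\sum_{a\in G_{q^m}}\psi(a)\,[a]\,\Theta^\ve_\vp\big(a\,n(q^{-m})\big).
\]
This element is a unit as soon as its image in the residue field,
\[
S(\psi)=\sum_{a\in G_{q^m}}\psi(a)\,f\big(a\,n(q^{-m})\big)\in\F(\psi),
\]
is non-zero. We show that this is so for large $m$, by the trace argument of Sinnott \cite{Si} and Vatsal \cite{Va}.

Suppose that $S(\psi)=0$. The degree $[\F(\psi):\F]$ is a power of $q$, and a $q$-power root of unity outside $\F$ has trace zero to $\F$. For large $m$, the subgroup of $G_{q^m}$ on which $\psi$ takes values in $\F$ is the direct product of $H$ and
\[
\{\diag(1+yq^{m-r},1)\mid y\in\Z/q^r\Z\}.
\]
The character $\psi$ is trivial on $H$. On the second factor it is $y\mapsto\zeta^y$, for some $\zeta$ of order $q^r$. Moreover
\[
\diag(1+yq^{m-r},1)\,n(q^{-m})\in n(q^{-m})\,n(y/q^r)\,\GL_2(\Z_q),
\]
and $f$ is fixed by $K_v^\times$ for every ramified prime $v$. Multiply $S(\psi)$ by $\psi(a)^{-1}$, take the trace to $\F$, and divide by the unit $[\F(\psi):\F]\cdot\#H^{\rm alg}$. We obtain
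\begin{equation}\label{rel}
\sum_{\tau\in D}f_\zeta\big(a\tau\,n(q^{-m})\big)=0\qquad\text{for all }a\in\wh K^\times .
\end{equation}

Take $b,y,y'$ from Lemma~\ref{noneis}, and an open compact subgroup $\mathcal U$ fixing $f_\zeta$. Apply Theorem~\ref{CV} twice, with $y_\tau=\tau b$ for $\tau\neq1$, and with $y_1=y$ or $y_1=y'$. For large $m$ this gives two values of $a$ for which the sums \eqref{rel} differ by $f_\zeta(y)-f_\zeta(y')\neq0$. Since there are finitely many $\zeta$, the integer $m$ is bounded. \qed

\section{Local periods and Artin formalism}\label{s:main}

\subsection{A common local factor}
Fix $\ve$ and a generator $v_\ve$ of $\CH_\ve$. For $\chi\in\Xi^\ve$ of order $p^t$, put
\[
R(\chi)=\frac{p^{t+1}\,\delta_\chi(v_\ve)\,\delta_{\chi^{-1}}(v_\ve)}{w(\chi)\,w(\chi^{-1})}.
\]
By Theorem~\ref{known}(b), each $R(\chi)$ is a $p$-adic unit.

Let $\lambda\in\CS$ have root number $\ve$, and let $\psi\in\Xi_q$. Combine Proposition~\ref{W}, \eqref{cong}, Lemma~\ref{wsym} and \eqref{rubin}. We find $c\neq0$ and $\sigma\in\Gamma$, depending only on $(\lambda,\psi)$, such that
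\begin{equation}\label{key}
\chi\big(\Theta(\lambda,\psi)^2\big)=c\,R(\chi)\;\chi\big(\sigma\,\Lp(\lambda\psi)\,\Lp(\lambda\psi^{-1})^\iota\big)\qquad(\chi\in\Xi^\ve).
\end{equation}
For all but finitely many $\chi$ the $L$-values involved are non-zero \cite{Ro}, so $c\in\ov\Q_p^\times$. Note that $R$ depends on neither $\lambda$ nor $\psi$.

\begin{prop}\label{U}
There is a unit $U\in O_{K_p}[\![\Gamma]\!]^\times$ with $U^\iota=U$ and $\chi(U)=R(\chi)$ for all $\chi\in\Xi^\ve$.
\end{prop}

\begin{proof}
Both root numbers occur in $\CS$, since twisting by an anticyclotomic character of odd conductor exponent at an auxiliary good inert prime changes the sign. Choose $\lambda\in\CS$ with $\epsilon(\lambda)=\ve$, and $q$ coprime to its conductor. By Theorem~\ref{unit}, there is $\psi$ such that $\Theta(\lambda,\psi)$ is invertible in $\Lambda[1/p]$. Then
\[
V=c\,\sigma\,\Lp(\lambda\psi)\,\Lp(\lambda\psi^{-1})^\iota\,\Theta(\lambda,\psi)^{-2}
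\]
lies in $\Lambda[1/p]$, and $\chi(V)=R(\chi)^{-1}$ by \eqref{key}.

By Weierstrass preparation, there are $\mu_V\in\Q$ and $\lambda_V\in\Z_{\geq0}$ such that
\[
v_p(\chi(V))=\mu_V+\frac{\lambda_V}{p^{t-1}(p-1)}
\]
for $\chi$ of large order $p^t$. The left side is zero for infinitely many $t$. So $\mu_V=\lambda_V=0$, that is, $V\in\Lambda^\times$. Put $U=V^{-1}$.

An element of $\Lambda$ is determined by its values on $\Xi^\ve$. Since $R(\chi^{-1})=R(\chi)$, we have $U^\iota=U$. By \eqref{trace}, we have $R(\tau\circ\chi)=\tau(R(\chi))$ for $\tau\in\Gal(\ov K_p/K_p)$. So $U$ has coefficients in $O_{K_p}$.
\end{proof}

Consequently, for every $\lambda\in\CS$ and $\psi\in\Xi_q$,
\begin{equation}\label{fac}
\Theta(\lambda,\psi)^2\sim\Lp(\lambda\psi)\,\Lp(\lambda\psi^{-1})^\iota .
\end{equation}
Here $\lambda$ may be ramified at $q$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmC}]
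Let $\kappa$ be the value of $U$ at the trivial character. Since $p$ is odd, $U/\kappa$ has a unique square root $h\equiv1\pmod T$, and $h^\iota=h$ by uniqueness. Replacing $v_\ve$ by $h^{-1}v_\ve$ divides $R(\chi)$ by $\chi(hh^\iota)=\chi(U)/\kappa$. The new $R(\chi)$ is therefore $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{rubin}, \eqref{RS} and Lemma~\ref{wsym}, the two sides agree at every $\chi\in\Xi^\ve$ if we take
\[
u=\ve\,C\,\sigma_0\,\gamma^{-d}\,U .
\]
This is a unit by Proposition~\ref{U}. For the generator of Theorem~\ref{thmC} we have $U=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{unit} and \eqref{fac}, the product $\Lp(\lambda\psi)\Lp(\lambda\psi^{-1})^\iota$ is invertible in $\Lambda[1/p]$ for all but finitely many $\psi$. So is each factor, which proves (a).

Apply \eqref{fac} to the pair $(\lambda\psi^{-1},\psi)$. It gives
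\[
\Theta(\lambda\psi^{-1},\psi)^2\sim\Lp(\lambda)\,\Lp(\lambda\psi^{-2})^\iota .
\]
As $q$ is odd, $\psi\mapsto\psi^{-2}$ permutes $\Xi_q$. So (b) follows from (a).
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{corA}]
The signed main conjecture \cite[Thm.~6.1]{BKO} says that $\Lp(\lambda)$ generates $\mathrm{char}(\mathscr X_\ve(\lambda))$. Its $\mu$-invariant is zero by \cite[Thm.~1.5]{BHKO}, so this ideal is a square by Theorem~\ref{thmB}. Under our hypothesis $\Omega_\lambda/\Omega_K^2$ is a $p$-adic unit \cite[Thm.~1.11 and Rem.~1.6]{BHKO}. Now apply Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Let $\mathbf 1$ be the trivial character, and put $\Theta=\Theta(\lambda,1)$. By the main theorem of \cite{BKOb}, the value $\mathbf 1(\Lp(\lambda))$ is a non-zero multiple of $\log_E(P)^2$ for a point $P\in E(\Q)$, which has infinite order exactly when $\mathrm{ord}_{s=1}L(E,s)=1$. By \eqref{fac}, the latter condition is thus equivalent to $\mathbf 1(\Theta)\neq0$.

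Differentiate \eqref{cong} with $t=2k$ at $\gamma=1$. The polynomial $w_{2k}$ vanishes there with derivative $p^k$, and $\gamma^{p^{2k}}-1$ vanishes there with derivative $p^{2k}$. We get
\[
\sum_{a\in G_{p^{2k+1}}}j(a)\,\vp(ag_{2k+1})\equiv(-p)^k\,\mathbf 1(\Theta)\pmod{p^{2k}}.
\]
The right side is non-zero for some $k$ if and only if $\mathbf 1(\Theta)\neq0$.
\end{proof}

\begin{thebibliography}{BHKO}

\bibitem[Br]{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, I}, Compositio Math. 138 (2003), 165--188.

\bibitem[BHKO]{BHKO} A. Burungale, W. He, S. Kobayashi and K. Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.

\bibitem[BKO]{BKO} A. Burungale, S. Kobayashi and K. Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. 194 (2021), 943--966.

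\bibitem[BKOb]{BKOb} A. Burungale, S. Kobayashi and K. Ota, \emph{$p$-adic $L$-functions and rational points on CM elliptic curves at inert primes}, J. Inst. Math. Jussieu 23 (2024).

\bibitem[BKOd]{BKOd} A. Burungale, S. Kobayashi and K. Ota, \emph{The $p$-adic valuation of local resolvents, generalized Gauss sums and anticyclotomic Hecke $L$-values of imaginary quadratic fields at inert primes}.

\bibitem[CV]{CV} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005), 263--309.

\bibitem[Da]{Da} S. Dasgupta, \emph{Factorization of $p$-adic Rankin $L$-series}, Invent. Math. 205 (2016), 221--268.

\bibitem[DI]{DI} H. Darmon and A. Iovita, \emph{The anticyclotomic main conjecture for elliptic curves at supersingular primes}, J. Inst. Math. Jussieu 7 (2008), 291--325.

\bibitem[Fi]{Fi} T. Finis, \emph{The $\mu$-invariant of anticyclotomic $L$-functions of imaginary quadratic fields}, J. Reine Angew. Math. 596 (2006), 131--152.

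\bibitem[Gro]{Gro} B. Gross, \emph{On the factorization of $p$-adic $L$-series}, Invent. Math. 57 (1980), 83--95.

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem[Po]{Po} R. Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. 118 (2003), 523--558.

\bibitem[Ro]{Ro} D. Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. 75 (1984), 383--408.

\bibitem[Ru]{Ru} K. Rubin, \emph{Local units, elliptic units, Heegner points and elliptic curves}, Invent. Math. 88 (1987), 405--422.

\bibitem[Si]{Si} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987), 209--224.

\bibitem[So]{So} A. Sofer, \emph{$p$-adic interpolation of square roots of central values of Hecke $L$-series}, Duke Math. J. 83 (1996), 51--78.

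\bibitem[Va]{Va} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003), 219--261.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.

\end{thebibliography}
\end{document}
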